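\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\title{Relative quadrisections of $5$--manifolds, one sector at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dissler proved that every relative fibration of the boundary of a compact oriented smooth $5$--manifold is induced by a relative $4$--section. We give a simpler proof. We cut the manifold in two between its handles of index $2$ and $3$, and then apply one construction twice. Each application carves out a new sector around the cocores of a family of $2$--handles. Only elementary handle theory and transversality are used.
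\end{abstract}

\section{Introduction}

We work with smooth compact manifolds. In the sense of Ben Aribi, Courte, Golla and Moussard \cite{BCGM}, an $n$--section cuts a closed $(n+1)$--manifold into $n$ sectors, so that all of them meet along a surface and any smaller number of them meet along a $1$--handlebody. The cases $n=2$ and $n=3$ are Heegaard splittings and the trisections of Gay and Kirby \cite{GK}. Existence was proved for $n=4$ in \cite{BCGM}, and for every $n$ by Courte, Moussard, Ren and Zhou \cite{CMRZ}.

For a manifold with boundary, compression bodies take the place of handlebodies. In dimension $4$, the boundary then carries an open book, and every open book arises in this way \cite{GK,Cas}. Dissler \cite{Dis} defined relative multisections in all dimensions, together with the analogue of an open book, called a relative fibration. The aim of this article is a new proof of his existence theorem \cite[Theorem~6.6]{Dis}.

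\begin{introthm}[Theorem \ref{thm_main}]
Every relative fibration of the boundary of a compact, connected, oriented smooth $5$--manifold $W$ is induced by a relative $4$--section of $W$.
\end{introthm}

The idea is as follows. Suppose that $W$ is cut into $k$ sectors with common intersection $M$, and that the intersections of $k-1$ sectors have handles of index at most $2$. The cocores of their $2$--handles are bounded by spheres in $M$. We connect these spheres by $1$--handles in $M$, and we make a neighborhood of the cocores and of these $1$--handles into a new sector. This removes the $2$--handles from the old pieces, and the new pieces are easy to recognize. A handle decomposition of $W$ provides the starting point, with $k=2$. Two applications give a relative $4$--section.

The proof in \cite{Dis}, adapted from \cite{BCGM}, produces the four sectors at once. Its main step \cite[Lemma~6.5]{Dis} is a ``special quadrisection'' of a middle level set, in which two overlapping unions of parts must be neighborhoods of prescribed surfaces, up to $1$--handles. No such structure is needed here. The other known method starts with all the sectors and trades handles between them, one at a time. In \cite{CMRZ}, each trade depends on a bridge position theorem. Sadykov \cite{Sad} replaces bridge position by an induction on the number of sectors. He obtains a much more general theorem in the PL category, valid in all dimensions and for any decomposition of the boundary. Our argument stops at dimension $5$. In return it needs no bridge position, no induction and no passage from PL to smooth manifolds.

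Several ideas are borrowed. Our construction is modeled on the handle-theoretic construction of trisections in \cite{GK}, where one sector is a thickened handlebody with canceling $2$--handles. Our observation is that it can be run around the intersection of two or of three sectors, and that the first run supplies the hypotheses of the second. Removing neighborhoods of cocores is also the basic move of \cite{CMRZ,Sad}. The intermediate decomposition into three sectors is of the kind built by Rubinstein and Tillmann \cite{RT} and by Lambert-Cole and Miller \cite{LCM}. Miller noticed that \cite{LCM} leads to quadrisections of closed manifolds, by choosing one sector first and trisecting its complement (see \cite[Section~7]{BCGM}). Here the fourth sector comes last.

Section \ref{sec_background} collects standard facts on handles and corners. Section \ref{sec_relative} recalls Dissler's definitions and reduces the theorem to a bound on indices of handles. Section \ref{sec_existence} contains the construction.

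From now on, $W$ is a compact connected oriented $5$--manifold. For sets $V_i$, we abbreviate $\bigcap_{i\in I}V_i$ to $V_I$, and we write $V_{12}$ for $V_{\{1,2\}}$. Corners are smoothed before two manifolds are compared.

\section{Background}
\label{sec_background}

\subsection{Handles}

Let $E$ be a manifold whose boundary is the union of two codimension--$0$ submanifolds $\partial_-E$ and $\partial_+E$ meeting along their boundaries. Any of these may be empty or disconnected. We say that $E$ has \emph{index at most $r$}, relative to $\partial_-E$, if it is built from a collar of $\partial_-E$ with handles of index at most $r$. We use the following standard facts \cite{Mil,GS}.
\begin{itemize}
\item[(H1)] If $\dim E=p+q+1$, then a hypersurface bounded by $\partial_-E\cap\partial_+E$ cuts $E$ into a part of index at most $p$ relative to $\partial_-E$, and a part of index at most $q$ relative to $\partial_+E$. (Order the handles by index, and turn those of index greater than $p$ upside down.)
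\item[(H2)] If $E$ has index at most $2$, then the cocores of the $2$--handles, attached last, are disjoint disks with boundary in the interior of $\partial_+E$. Their exterior has index at most $1$.
\item[(H3)] An $s$--handle and an $(s+1)$--handle cancel if the belt sphere of the first meets the attaching sphere of the second transversally in one point.
\item[(H4)] Adding or removing a collar along a codimension--$0$ submanifold of $\partial_+E$ does not change the diffeomorphism type of $(E,\partial_-E)$.
\end{itemize}

\subsection{Decompositions with corners}

A convenient way to obtain the right corners is to define the sectors by functions.

\begin{Definition}
Given smooth functions $f_1,\dots,f_k$ on $W$, let $V_i$ be the set where $f_i=\max_j f_j$. We call $(V_i)$ a \emph{$k$--decomposition} if, at each point of each $V_I$, the differentials of the $f_i-f_j$ with $i,j\in I$ span a space of dimension $|I|-1$. At points of $\partial W$, we ask the same of their restrictions to $\partial W$. The $V_I$, for $I\neq\emptyset$, are the \emph{pieces}. We set
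\[
\partial_-V_I=V_I\cap\partial W,\qquad \partial_+V_I=\bigcup_{j\notin I}V_{I\cup\{j\}},
\]
and the index of a piece is always taken relative to $\partial_-V_I$.
\end{Definition}

Using the differences $f_i-f_j$ as local coordinates, we see that $V_I$ is a submanifold with corners of dimension $6-|I|$, transverse to $\partial W$ and stratified by the $V_J$ with $J\supseteq I$. This is the local model required in \cite{BCGM,Dis}.

We call a hypersurface \emph{transverse to the pieces} if it is transverse to every $V_I$ and every $\partial_-V_I$. Its defining function can then be added to the above coordinates. A partition of unity thus gives a vector field which crosses it at any prescribed speed, and which is tangent to $\partial W$ and to all the pieces. In particular, a family of such hypersurfaces, in $W$ or in $\partial W$, is induced by an isotopy of $W$ preserving the pieces.

\begin{Lemma}
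\label{lem_new}
Let $f_1,\dots,f_k$ define a $k$--decomposition $(V_i)$. Let $N=\{g\geq0\}$, where $0$ is a regular value of $g$ and $F=\{g=0\}$ is transverse to the pieces. For large $\lambda$, the functions $f_1,\dots,f_k,\lambda g$ define a $(k+1)$--decomposition $(W_i)$, and there are diffeomorphisms respecting negative boundaries
\[
W_{k+1}\simeq N,\qquad W_I\simeq\overline{V_I\setminus N},\qquad W_{I\cup\{k+1\}}\simeq V_I\cap F\qquad(\emptyset\neq I\subseteq\{1,\dots,k\}).
\]
\end{Lemma}

\begin{proof}
Take a vector field $\xi$ as above, with $\xi g=1$ on a bicollar of $F$. For large $\lambda$, the set $F'=\{\lambda g=\max_i f_i\}$ lies inside this bicollar, where $\xi(\lambda g-f_i)>0$ for all $i$. As $\xi$ is tangent to the pieces and to $\partial W$, we get a $(k+1)$--decomposition. Each flow line of the bicollar meets $F'$ once, and sliding $F$ to $F'$ along these lines gives the diffeomorphisms.
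\end{proof}

\section{Relative multisections and relative fibrations}
\label{sec_relative}

\subsection{Relative multisections}

\begin{Definition}[{\cite[Section 3.1]{Dis}}]
\label{def_section}
A \emph{relative $4$--section} of $W$ consists of four sectors $W_i$, with the local model above, subject to two conditions.
\begin{itemize}
\item The surface $\Sigma=W_{1234}$ is connected and has non-empty boundary.
\item There is a compact surface $P$ without closed components such that, for $1\leq|I|\leq3$, the piece $W_I$ is a \emph{$P$--based compression body}. This means that $W_I$ is connected, that it is built from a collar of $\partial_-W_I$ with $1$--handles, and that $(\partial_-W_I,\partial\Sigma)\simeq(P\times D^{3-|I|},\partial P\times\{0\})$.
\end{itemize}
\end{Definition}

Connectedness comes for free, as noted in the closed case in \cite[Section 2.1]{CMRZ}.

\begin{Lemma}
\label{lem_connected}
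If the pieces $W_I$ of a $4$--decomposition have index at most $1$ for $|I|\leq3$, then all the pieces are connected.
\end{Lemma}

\begin{proof}
Call a set containing $\Sigma=W_{1234}$ \emph{good} if each of its components contains exactly one component of $\Sigma$. Let $|I|\leq3$, and suppose that $W_J$ is good for all $J\supsetneq I$. For $j\notin I$, this gives locally constant maps $W_{I\cup\{j\}}\to\pi_0(\Sigma)$. They agree on the overlaps, which are good, so $U=\bigcup_{j\notin I}W_{I\cup\{j\}}$ is good. If $I\neq\emptyset$, then $U=\partial_+W_I$. Since $W_I$ has dimension at least $3$ and index at most $1$, each of its components has non-empty connected positive boundary. Hence $W_I$ is good. By descending on $|I|$ we reach $I=\emptyset$, where $U=W$. So $\Sigma$ is connected, and so is every piece.
\end{proof}

\subsection{Relative fibrations}

\begin{Definition}[{\cite[Section 3.2]{Dis}}]
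A \emph{relative fibration} of $\partial W\neq\emptyset$ is a link $\mathcal B\subset\partial W$ with a fibration $\pi\colon\partial W\setminus\mathcal B\to S^2$. The closure of each fiber is a copy of a compact surface $P$, bounded by $\mathcal B$ and without closed components. As for open books, it is understood that $\pi(b,v)=v/|v|$ on a tubular neighborhood $\mathcal B\times D^3$.

A relative $4$--section \emph{induces} $(\mathcal B,\pi)$ if $\partial_-W_I=\mathcal B\cup\pi^{-1}(A_I\cap S^2)$ for all $I$, where $A_1,\dots,A_4\subset\mathbb R^3$ are the cones on the faces of a tetrahedron containing $0$ in its interior.
\end{Definition}

The conventions on closed components and on the form of $\pi$ near $\mathcal B$ are left tacit in the definition of \cite{Dis}, but are used there (see Section 3.2 and the proof of Lemma 6.2).

Fix $(\mathcal B,\pi)$. Let $\rho\colon\partial W\to[0,1]$ be equal to $1$ outside $\mathcal B\times D^3$. Inside, let it be a function of $|v|$, positive and smooth for $v\neq0$, and equal to $|v|$ near $0$ and to $1$ near $|v|=1$. Then
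\[
\varphi=(\varphi_1,\varphi_2,\varphi_3)=\rho\,\pi\colon\partial W\to\mathbb R^3
\]
is smooth, and is a submersion near $\mathcal B=\varphi^{-1}(0)$. At any other point $y$, the image of $d\varphi$ contains the tangent plane to the sphere of radius $|\varphi(y)|$. We call a $k$--decomposition \emph{adapted} if $f_1=0$ and, for $1\leq i<k$, the restriction of $f_{i+1}$ to $\partial W$ is a positive constant multiple of $\varphi_i$.

\begin{Lemma}
\label{lem_criterion}
An adapted $4$--decomposition whose pieces $W_I$ have index at most $1$ for $|I|\leq3$ is a relative $4$--section inducing $(\mathcal B,\pi)$.
\end{Lemma}

\begin{proof}
We have $\partial_-W_I=\varphi^{-1}(A_I)$, where the $A_i$ are the regions of $\mathbb R^3$ on which each of four linear forms $0,\lambda_1x_1,\lambda_2x_2,\lambda_3x_3$ is largest. These are the cones on the faces of a tetrahedron. In particular $\partial\Sigma=\mathcal B$.

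Let $|I|\leq3$, so that $\Delta=A_I\cap S^2$ is a simplex of dimension $3-|I|$. Outside $\mathcal B\times D^3$, the fibration is trivial over $\Delta$, and $\partial_-W_I$ is $P\times\Delta$. Inside, $\partial_-W_I$ is the product of $\mathcal B$ with the cone on $\Delta$. This cone is a half-ball attached along $\Delta$, so $(\partial_-W_I,\mathcal B)\simeq(P\times D^{3-|I|},\partial P\times\{0\})$. Finally, all the pieces are connected by Lemma \ref{lem_connected}. As $\partial_-W_I\neq\emptyset$, the $0$--handles of $W_I$ cancel against $1$--handles.
\end{proof}

Consider now an adapted $k$--decomposition $(V_i)$, with $k=2$ or $3$, and let $M=V_{1\dots k}$. This is the regular zero set of $u=(f_2,\dots,f_k)$. So $M$ has a neighborhood $M\times D^{k-1}$ on which $u$ is the second coordinate, $D^{k-1}$ being a small disk. There, each piece is the product of $M$ with a cone. The function $\varphi_k$ cuts $\partial M$ into
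\[
Q=\partial M\cap\{\varphi_k\geq0\}\qquad\text{and}\qquad Q'=\partial M\cap\{\varphi_k\leq0\}.
\]
We choose the product structure so that $\varphi_k$ is constant on the disks over the points of $\partial M$ near $\partial Q$.

\begin{Lemma}
\label{lem_boundary}
An isotopy of $W$ preserving the pieces carries $Q\times D^{k-1}$, with its corner rounded, onto $\{\varphi_k\geq0\}\subset\partial W$.
\end{Lemma}

\begin{proof}
For $t\geq0$, let $Y_t=\{\varphi_k-t|u|^2\geq0\}\subset\partial W$. For large $t$, this is $Q\times D^{k-1}$ with its corner rounded, up to sliding along the radii of the disks. It suffices to show that every $\partial Y_t$ is transverse to the pieces. Let $y\in\partial Y_t$. If $\varphi(y)=0$, move $\varphi(y)$ along the $x_k$--axis. Otherwise $\varphi(y)$ is not on this axis and $\varphi_k(y)\geq0$, and we move $\varphi(y)$ on its sphere towards the positive $x_k$--axis. In both cases the velocity lifts to $\partial W$. The motion only rescales $u$, so it is tangent to the pieces. It increases $\varphi_k$ at positive speed, and it does not increase $|u|$.
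\end{proof}

\section{Existence in dimension 5}
\label{sec_existence}

The following proposition is the construction that we apply twice.

\begin{Proposition}
\label{prop_step}
Let $k=2$ or $3$. Suppose that $W$ has an adapted $k$--decomposition whose pieces $V_I$ have index at most $2$ for $|I|=k-1$, and at most $1$ for $|I|<k-1$. Then $W$ has an adapted $(k+1)$--decomposition whose pieces $W_I$ have index at most $4-k$ for $|I|=k$, and at most $1$ for $|I|<k$.
\end{Proposition}

\begin{proof}
Set $s=4-k$, so that $M=V_{1\dots k}$ has dimension $s+2$. We call the $k$ pieces with $|I|=k-1$ the \emph{wings}. Each wing has positive boundary $M$, and meets $M\times D^{k-1}$ in the product of $M$ with a radius.

\medskip\noindent\emph{A splitting of $M$.}
In each wing, take the cocores given by (H2). They are $(s+1)$--disks, which we make radial in $M\times D^{k-1}$. Those of the $i$--th wing are bounded by a union $L_i$ of disjoint $s$--spheres in $M$. After an isotopy of the disks, the $L_i$ are mutually transverse. Thus $L=\bigcup L_i$ consists of disjoint circles if $s=1$, and of $2$--spheres with finitely many double points if $s=2$. Let $\nu$ be a regular neighborhood of $L$, that is, a union of tubes $S^s\times D^2$ plumbed at the double points.

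Apply (H1) to the exterior of $\nu$, with negative boundary $Q\sqcup\partial\nu$ and with $(p,q)=(1,s)$. We obtain $M=C\cup C'$, where $C$ is built from $\nu$ and a collar of $Q$ with $0$-- and $1$--handles, and $C'$ has index at most $s$ relative to $Q'$. The manifold $C$ has two useful properties.
\begin{itemize}
\item[(a)] \emph{Surgery on $C$ along $L_i$ gives a manifold of index at most $s$ relative to $Q$.}

Indeed, the rest of $L$ has dimension $s$. So $C$ is built from a collar of $Q$ and the tubes around $L_i$ with handles of index at most $s$. The surgery replaces each of these tubes by $D^{s+1}\times S^1$, which has index at most $1$.

\item[(b)] \emph{Let $r\geq1$. For some of the spheres $S$ of $L$, and for all of them if $s=2$, attach to $C\times D^r$ an $(s+1)$--handle along $S\times\{p_S\}$, where $p_S\in\partial D^r$ and the attaching spheres are disjoint. The result has index at most $1$ relative to $Q\times D^r$.}

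Indeed, decompose $L$ into handles, with the double points inside $0$--handles and exactly one $s$--handle on each sphere $S$. Thickening gives a handle decomposition of $\nu$, hence of $C$, with one distinguished $s$--handle $h_S$ for each $S$. All the other handles have index at most $1$, and we may attach them before the $h_S$. The sphere $S\times\{p_S\}$ runs once over $h_S\times D^r$ and misses the other distinguished handles. By (H3), the new handle cancels $h_S\times D^r$. Any distinguished handle that remains has index $s=1$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \a in {90,210,330}{\draw[line width=9pt,gray!30,line cap=round] (0,0)--(\a:1.9);}
\fill[gray!30] (0,0) circle (0.85);
\foreach \a in {90,210,330}{\draw (0,0)--(\a:2.7); \draw[red,very thick] (0,0)--(\a:1.9);}
\fill (0,0) circle (2.5pt);
\node at (30:1.9) {$V_1$}; \node at (150:1.9) {$V_2$}; \node at (270:1.7) {$V_3$};
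\node at (90:3.05) {$V_{12}$}; \node at (210:3.25) {$V_{23}$}; \node at (330:3.25) {$V_{13}$};
\node at (270:0.5) {$N$};
\end{tikzpicture}
\caption{The new sector when $k=3$. The center stands for $M$, and the cocores are red.}
\label{fig_sector}
\end{figure}

\noindent\emph{The new sector.}
Let $N$ be the union of $C\times D^{k-1}$ with thin tubular neighborhoods of the cocores (see Figure \ref{fig_sector}). When $k=3$, we take these to be tubular neighborhoods within the wing, multiplied by an interval transverse to the wing. Thus $N$ is $C\times D^{k-1}$ with one $(s+1)$--handle attached for each sphere of $L$.

Round the corners of $N$ along a vector field tangent to the pieces. Its frontier $F$ is then transverse to the pieces, and by Lemma \ref{lem_boundary} we may assume that $N\cap\partial W=\{\varphi_k\geq0\}$. Choose a defining function $g$ of $N$ which extends $\varphi_k$. Lemma \ref{lem_new} gives an adapted $(k+1)$--decomposition $(W_i)$.

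\medskip\noindent\emph{The pieces.}
We read them off from Lemma \ref{lem_new}.
\begin{itemize}
\item The sector $W_{k+1}\simeq N$ has index at most $1$, by (b) with $r=k-1$.

\item The piece $W_{1\dots k}\simeq C'$ has index at most $s$.

\item Let $V_I$ be the $i$--th wing. It meets $N$ in the union of a neighborhood of its cocores and a collar over $C$. By (H4), $W_I$ is the exterior of the cocores, which has index at most $1$ by (H2). The frontier $W_{I\cup\{k+1\}}\simeq V_I\cap F$ is a parallel copy of $C$ in which each tube around $L_i$ is replaced by the product of a cocore with $S^1$. It has index at most $s$ by (a).

\item If $k=3$, the sectors $V_i$ remain to be considered. The set $N\cap V_i$ is a collar over $Z=N\cap\partial_+V_i$. So $W_i\simeq V_i$ by (H4), and $W_{i4}\simeq Z$. The sector $V_i$ has index at most $1$ by hypothesis. The manifold $Z$ is the product of $C$ with the union of two radii of $D^2$, together with the $2$--handles lying in the two wings that bound $V_i$. It has index at most $1$, by (b) with $r=1$.
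\end{itemize}
This accounts for every piece with $|I|\leq k$.
\end{proof}

\begin{Theorem}
\label{thm_main}
Let $W$ be a compact, connected, oriented smooth $5$--manifold, and let $(\mathcal B,\pi)$ be a relative fibration of $\partial W$. Then $W$ has a relative $4$--section inducing $(\mathcal B,\pi)$.
\end{Theorem}

\begin{proof}
Apply (H1) to $W$, with negative boundary $\{\varphi_1\leq0\}$ and $p=q=2$. This cuts $W$ into two parts $V_1$ and $V_2$ of index at most $2$. They form an adapted $2$--decomposition: take $f_1=0$, and for $f_2$ a defining function of $V_2$ which extends $\varphi_1$.

Proposition \ref{prop_step} with $k=2$ gives an adapted $3$--decomposition whose sectors have index at most $1$ and whose double intersections have index at most $2$. Proposition \ref{prop_step} with $k=3$ then gives an adapted $4$--decomposition whose pieces $W_I$ have index at most $1$ for $|I|\leq3$. We conclude by Lemma \ref{lem_criterion}.
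\end{proof}

\begin{Remark}
The boundary of $W$ may be disconnected. If it is empty, then $\varphi$, $Q$ and Lemma \ref{lem_boundary} play no role, and the same argument proves the existence of quadrisections of closed $5$--manifolds \cite[Theorem~7.3]{BCGM}.
\end{Remark}

\end{document}
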